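\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\acvf}{ACVF}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\st}{st}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\U}{\mathcal U}
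\newcommand{\V}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\RR}{\mathbb R}
\newcommand{\bF}{\mathbf F}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Equivariant Retractions for Arbitrary Algebraic Groups over Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of an algebraic group $G$, definable in $\acvf$, in any characteristic. We prove that the stable completion $\wh H$ admits an $H$-equivariant pro-definable strong deformation retraction onto a skeleton if and only if $\wh H$ is closed in $\wh G$ and $H$ contains no copy of $\Ga$. This happens exactly when $H$ is an extension of a group internal to the value group by a stably dominated group. Hils, Hrushovski and Simon had constructed such retractions for semi-abelian varieties, and for connected stably dominated groups which are commutative or of equicharacteristic~$0$.

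For $G$ connected, we further show that $\wh G$ retracts $H$-equivariantly onto a skeleton if and only if $H$ contains no copy of $\Ga$. As an application, over a complete field $F$ which is discretely valued or algebraically closed, we determine when $G^{\an}$ retracts $G(F)$-equivariantly onto a skeleton.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stable completion $\wh V$ of a variety $V$ over a valued field, introduced by Hrushovski and Loeser \cite{HL}, is the pro-definable space of stably dominated types on $V$. It is a model-theoretic counterpart of the Berkovich analytification $V^{\an}$. When $V$ is quasi-projective, $\wh V$ admits a strong deformation retraction onto a skeleton, that is, onto a subspace which is piecewise linear over the value group $\Gamma$. The retraction may be chosen to commute with a given finite group of automorphisms.

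Infinite groups, acting on themselves by translation, were considered by Hils, Hrushovski and Simon \cite{HHS}. They constructed equivariant retractions for semi-abelian varieties, and for those connected stably dominated subgroups of algebraic groups which are commutative or of equicharacteristic $0$. They also recovered in this way the equivariant retraction of the analytification of a semi-abelian variety, classically obtained by uniformization (cf.\ \cite[Section~6.5]{Ber}).

In this paper we find all definable subgroups of algebraic groups for which such a retraction exists. Throughout, $F$ is a non-trivially valued field, of any characteristic and any rank. A subgroup of an algebraic group is called \emph{$\Ga$-free} if it contains no algebraic subgroup isomorphic to $\Ga$. Special deformation retractions, the kind produced in \cite{HHS}, are recalled in Definition~\ref{D:retraction}.

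\begin{theoremA}[Theorem~\ref{T:main}]
Let $G$ be an algebraic group over $F$ and $H$ an $F$-definable subgroup of $G$. The following are equivalent.
\begin{enumerate}
\item $\wh H$ admits an $F$-definable special deformation retraction which commutes with left and right translations by $H$.
\item Some non-empty $\Gamma$-internal subset of $\wh H$ is invariant under left translations by $H$.
\item There is a definable exact sequence $1\to N\to H\to\Lambda\to1$, with $N$ connected and stably dominated and $\Lambda$ internal to $\Gamma$.
\item $\wh H$ is closed in $\wh G$ and $H$ is $\Ga$-free.
\end{enumerate}
The final image of the retraction is then in definable bijection with $\Lambda$.
\end{theoremA}

Condition (2) is necessary for an equivariant retraction of any kind onto a skeleton, so this class of groups cannot be enlarged. It contains every $H$ for which $\wh H$ is definably compact, and also groups such as $\mathbb G_m\cdot\GL_n(\O)$ or the normalizer of a maximal torus in a reductive group. The groups $(\m,+)$ and $\Ga$ each satisfy only one half of (4).

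The implication (4)$\Rightarrow$(3) is a structure theorem for groups which need not be commutative. It should be compared with the decomposition of abelian groups due to Hrushovski and Rideau-Kikuchi \cite{HR}. The implication (3)$\Rightarrow$(1) rests on the next result, which removes the hypothesis ``commutative or of equicharacteristic $0$'' from Theorems~B and~C of \cite{HHS}.

\begin{theoremB}[Theorem~\ref{T:path} \& Corollary~\ref{C:action}]
Let $N$ be an $F$-definable connected stably dominated subgroup of an algebraic group over $F$. There is a canonical $F$-definable decreasing family $(N_t)_{t\in[0,\infty]}$ of connected stably dominated normal subgroups of $N$, with $N_0=N$, $N_\infty=1$ and $N_t$ Zariski dense in $N$ for $t<\infty$, whose generic types form a continuous path. Consequently $\wh N$ retracts equivariantly onto the generic type of $N$.
\end{theoremB}

By Theorem~A, the only connected algebraic groups $G$ for which $\wh G$ retracts $G$-equivariantly onto a skeleton are the semi-abelian varieties. For the others, one may ask how much of the symmetry can be kept.

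\begin{theoremC}[Theorem~\ref{T:ambient}]
Let $G$ be a connected algebraic group over $F$ and $H$ an $F$-definable subgroup. Then $\wh G$ admits an $F$-definable strong deformation retraction onto a skeleton, commuting with left translations by $H$, if and only if $H$ is $\Ga$-free.
\end{theoremC}

The introduction of \cite{HHS} raises the question of when $G^{\an}$ retracts $G(F)$-equivariantly onto a skeleton. Theorem~C leads to the following answer.

\begin{theoremD}[Theorem~\ref{T:Berk}]
Let $F$ be complete with $\Gamma_F\leq\RR$, and either discretely valued or algebraically closed. Let $G$ be a connected algebraic group over $F$, with maximal central torus $T_0$. Then $G^{\an}$ admits a $G(F)$-equivariant strong deformation retraction onto a skeleton if and only if the image of $G(F)$ in $G/T_0$ is bounded.
\end{theoremD}

Over other complete fields, we only prove that this condition is necessary.

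\smallskip

Let us indicate where the methods come from. Building homotopies by convolution with a path of subgroups is an idea of Berkovich \cite[Chapters~5 and~6]{Ber}. We use it in the form given in \cite{HHS}, and we rely on the continuity theorem for $\otimes$ proved there. It is remarked in \cite{HHS} that a suitable group scheme over $\O$ would yield a chain of congruence subgroups; on the existence of such schemes, see \cite[Theorem~6.11]{HR} and \cite{Hal}. We need no group scheme: our $N_t$ are the ramification groups for the action of $N$ on the valued function field attached to its generic type.

For (4)$\Rightarrow$(3) we use a substitute, valid in any rank, for the Shilov boundary of an affinoid group, which in rank one is central to \cite{RTW}. Unbounded groups are handled with $\mu$-stabilizers, following Peterzil and Starchenko \cite{PS}, Kamensky, Starchenko and Ye \cite{KSY}, and Ye \cite{Ye}. Theorem~C also uses Bruhat--Tits theory.

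\smallskip

The paper is organized as follows. Section~\ref{S:prelim} collects background and some formal properties of the groups in (3). Theorem~B is proved in Section~\ref{S:path}. In Section~\ref{S:closed} we show that closed subgroups of stably dominated groups are stably dominated, and in Section~\ref{S:main} we prove Theorem~A. Sections~\ref{S:ambient} and~\ref{S:Berk} contain the proofs of Theorems~C and~D.

\section{Preliminaries}\label{S:prelim}

We work in a monster model $\U$ of $\acvf$, with imaginaries. We write $K$ for its field, $v$ for the valuation, $\O$, $\m$, $k$ for the valuation ring, its maximal ideal and the residue field, and $t\O=\{x\mid v(x)\geq t\}$. The valuation of a tuple is the least valuation of its entries. Global types are realized in a $|\U|^+$-saturated extension $\U'$.

Algebraic groups are smooth, and $\overline H$ denotes the Zariski closure of $H$. Except in Section~\ref{S:Berk} we take $F$ perfect and henselian, which does not change $\dcl(F)$. We shall use freely that a (pro-)definable object invariant under $\Aut(\U/F)$ is defined over $F$.

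\subsection{Stable completions}
For $X$ definable, $\wh X$ is the set of stably dominated types on $X$. For $X$ in a variety, $X^\#\subseteq\wh X$ is the set of strongly stably dominated types: those for which the field extension and the residue field extension generated by a realization have the same transcendence degree. They are preserved by $\otimes$ and by push-forward \cite[Proposition~2.6.12]{HL}. A \emph{$\Gamma$-internal} subset of $\wh X$ is always understood to be iso-definable. A definable map from $X$ to a $\Gamma$-internal set extends to $\wh X$, and we keep the same name for the extension.

A subset of a variety is \emph{bounded} if it is a finite union of subsets of affine charts on which the valuations of the coordinates are bounded below. Boundedness is preserved by images under morphisms and by preimages under proper morphisms \cite[Fact~2.15]{HHS}.

\begin{fact}\label{F:HL}
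Let $X$ be a definable subset of a quasi-projective variety $V$.
\begin{enumerate}
\item $\wh X$ is definably compact if and only if $X$ is bounded and $\wh X$ is closed in $\wh V$. In that case $\wh{f(X)}$ is definably compact for every morphism $f$, and a continuous definable function $\wh X\to\Gamma_\infty$ has a minimum if $X\neq\emptyset$ \cite[Section~4.2]{HL}.
\item If $V$ is affine and $\wh X$ is closed, then $X$ is a finite union of finite intersections of sets $\{v(f)\leq v(g)\}$, with $f,g\in K[V]$ \cite[Propositions~3.7.3 and~4.2.21]{HL}.
\item A definable set, possibly imaginary, is $\Gamma$-internal if and only if every stably dominated type on it is realized \cite[Section~2.8]{HL}.
\end{enumerate}
\end{fact}

If $G$ acts on $V$, and $p\in\wh G$, $x\in\wh V$, we write $p*x$ for the image of $p\otimes x$ under the action.

\begin{fact}[{\cite[Proposition~2.23]{HHS}}]\label{F:tensor}
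Let $V,W$ be varieties and let $\Sigma\subseteq\wh V$ be $\Gamma$-internal. Then $\otimes:\Sigma\times\wh W\to\wh{V\times W}$ is pro-definable and continuous.
\end{fact}

\begin{definition}\label{D:retraction}
A \emph{skeleton} of $\wh X$ over $F$ is an iso-definable subset of $X^\#$ which is $F$-definably homeomorphic to a definable subset of $\Gamma^w$, for a finite $F$-definable set $w$. Strong deformation retractions are required to be pro-definable. They are parametrized by a concatenation of finitely many copies of $[0,\infty]$, each run from $\infty$ to $0$.

A strong deformation retraction $\rho:[0,\infty]\times\wh X\to\wh X$ onto a skeleton $\Sigma$ is \emph{special} \cite[Definition~3.1]{HHS} if $\rho_0\circ\rho_t=\rho_0$ and $\rho_0(X)=\Sigma$, if $\rho$ preserves $X^\#$ and $\wh X\cap\wh U$ for each Zariski open $U$, and if $\rho_t(x)$ is Zariski generic in $X$ whenever $t<\infty$.
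\end{definition}

\begin{fact}\label{F:skeleton}
Let $G$ be an algebraic group over $F$. An $F$-definable $\Gamma$-internal subset of $G^\#$ consisting of Zariski generic types is a skeleton.
\end{fact}

\begin{proof}
On each component of $G$, part (1) of the main theorem of \cite{DHLY} provides finitely many rational functions over $F^{\alg}$ whose valuations define a topological embedding. Extend them by $1$ to the other components, add locally constant functions whose valuations separate the components, and let $w$ be the set of all their conjugates over $F$.
\end{proof}

\subsection{Skeletal groups}
A definable group $N$ is \emph{connected stably dominated} if it carries a stably dominated type invariant under left translations. This type, the \emph{generic type} $p_N$, is unique, and is also invariant under right translations and inversion \cite[Fact~2.6]{HHS}. It is strongly stably dominated \cite[Lemma~2.12]{HHS}. If $N$ is a subgroup of an algebraic group, then $\wh N$ is definably compact \cite[Proposition~2.17]{HHS}. An example is $\GL_n(\O)$.

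\begin{definition}
A definable group $H$ is \emph{skeletal} if it has a definable connected stably dominated normal subgroup $N_H$ such that $\Lambda_H=H/N_H$ is $\Gamma$-internal. We then write $\Sigma_H=\{hp_{N_H}\mid h\in H\}$, a set in definable bijection with $\Lambda_H$.
\end{definition}

\begin{fact}[{\cite[Corollary~6.19]{HR}, \cite[Fact~3.9]{HHS}}]\label{F:semiab}
Semi-abelian varieties are skeletal.
\end{fact}

A connected stably dominated group acts trivially on any $\Gamma$-internal set on which it acts definably. Indeed, each orbit map is constant on the generic type, and this constant is a fixed point in the orbit. In particular $N_H$ contains every connected stably dominated subgroup of $H$. So it is unique, and is defined over the same parameters as $H$.

\begin{lemma}\label{L:criteria}
A definable group $H$ is skeletal in each of the following cases.
\begin{enumerate}
\item $H$ has a skeletal normal subgroup $H_1$ with $H/H_1$ internal to $\Gamma$.
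\item Some $p\in\wh H$ has a definable left stabilizer $N$ with $H/N$ internal to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By uniqueness $N_{H_1}$ is normal in $H$, and the quotient is $\Gamma$-internal by Fact~\ref{F:HL}(3).

(2) The type $p$ concentrates on one coset $Nh$, so $ph^{-1}$ is an invariant type on $N$. Thus $N$ is connected stably dominated. It therefore acts trivially on $H/N$, which means that it is normal.
\end{proof}

\begin{lemma}\label{L:extension}
Let $\pi:G\to G'$ be a homomorphism of algebraic groups and $H\leq G$ a definable subgroup. If $H_1=H\cap\ker\pi$ and $H_2=\pi(H)$ are skeletal, so is $H$.
\end{lemma}

\begin{proof}
Let $N_i=N_{H_i}$, with generic type $p_i$. By Lemma~\ref{L:criteria}(1) we may assume $H_2=N_2$. Let $b\models p_2$. The field $L=K(b)^{\alg}$ is a model with value group $\Gamma(\U)$, so there is $a\in H(L)$ above $b$. Its type $r$ over $\U$ is stably dominated. Put $p=r*p_1$. For $c\in H_1(\U)$ we have $pc=r*c*p_1$, since $c$ normalizes $N_1$.

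Let $h\in H(\U)$. The type $hr$ also lies above $p_2$, and has a realization $a'\in H(L)$ above $b$. The class of $a^{-1}a'$ in the $\Gamma$-internal group $H_1/N_1$ is defined over $L$, hence over $\U$. So $a'\in acN_1$ for some $c\in H_1(\U)$, and $hp=pc$.

Next, suppose $pc=p$. Then some realization $a'$ of $r$ above $b$ lies in $acN_1$. As $a$ has finitely many conjugates over $\U b$, the group $C=\{c\in H_1\mid pc=p\}$ is a finite union of cosets of $N_1$, and so is definable.

The relation $hp=pc$ is therefore the $\infty$-definable graph of a map $H\to C\backslash H_1$, which is definable by compactness. Its fibres are the cosets of the stabilizer of $p$, so Lemma~\ref{L:criteria}(2) applies.
\end{proof}

\subsection{Two remarks on boundedness}

\begin{lemma}\label{L:necessary}
Let $G$ be an algebraic group and $\Delta\leq G(\U)$ any subgroup. If left translation by $\Delta$ preserves a non-empty $\Gamma$-internal set $\Sigma\subseteq\wh G$, then $\Delta$ is contained in a definable $\Ga$-free subgroup of $G$.
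\end{lemma}

\begin{proof}
Fix $\sigma_0\in\Sigma$. Being orthogonal to $\Gamma$, it concentrates on a bounded definable set $B$. For $\sigma\in\Sigma$, let $Y_\sigma=\{g\in G\mid\sigma\in\wh{gB}\}$. These sets form a definable $\Gamma$-internal family, whose stabilizer $H$ under left translation is definable and contains $\Delta$. Suppose $U\cong\Ga$ lies in $H$. As $U$ is the union of the connected stably dominated groups $t\O$, it fixes $Y_{\sigma_0}$. Hence $U\subseteq Y_{\sigma_0}\subseteq BB^{-1}$, which is absurd, since $U$ is unbounded.
\end{proof}

\begin{lemma}\label{L:lattice}
A bounded $F$-definable subgroup $H$ of $\GL_n$ preserves an $F$-definable lattice in $K^n$.
\end{lemma}

\begin{proof}
The module $\{u\mid Hu\subseteq\O^n\}$ is $H$-invariant. Like any definable submodule of $K^n$, it is a direct sum of copies of $K$, $\O$ and $\m$ \cite[Section~2.2]{HHM}. It meets each line in an intersection of closed balls, with radii bounded on both sides. So only copies of $\O$ occur, and there are $n$ of them.
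\end{proof}

\section{A canonical group path in all characteristics}\label{S:path}

Let $N$ be an $F$-definable connected stably dominated subgroup of an algebraic group $G$, and let $p=p_N$. We may assume that $G=\overline N$, a connected group, and that $d=\dim G>0$. For a model $M\supseteq F$, let $R_M\subseteq M(G)$ be the valuation ring determined by $p$, and put $R=R_\U$. The group $N$ acts on $R$ by left translation. For $t\in[0,\infty]$, define
\[N_t=\ker\bigl(N\to\Aut(R/tR)\bigr),\qquad\text{where } tR=\{f\in R\mid v(f(p))\geq t\}.\]
These are normal subgroups, with $N_0=N$ and $N_\infty=1$. We shall compute them in a chart. Fix a small model $M\supseteq F$.

\begin{lemma}\label{L:chart}
There is an affine scheme $\V=\Spec A$, with an \'etale morphism $x:\V\to\mathbb A^d_{\O_M}$, whose generic fibre is a dense open subvariety of $G$ and whose special fibre is integral, such that for every model $M'\supseteq M$:
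\begin{enumerate}
\item $R_{M'}$ is the local ring of $\V\otimes\O_{M'}$ at the generic point of the special fibre;
\item the realizations of $p|M'$ are the points of $\V(\O)$ with generic reduction over~$M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p$ is strongly stably dominated, the residue field of $R_M$ is finitely generated of transcendence degree $d$ over $k_M$. Lift a separating transcendence basis to $x_1,\dots,x_d\in R_M$. The field $M(x)$ carries the Gauss valuation, and is defectless by the generalized stability theorem. So $M(G)$ lies in its strict henselization; this is \cite[Theorem~3.4]{KK}. By \cite[Chapitre~X]{Ray}, $R_M$ is a localization of an \'etale algebra over the Gauss valuation ring. Hence $R_M=A_{\mathfrak q}$ for an \'etale $\O_M[x]$-algebra $A$.

After inverting an element outside $\mathfrak q$, we may assume that $A$ is a domain and that $\mathfrak q=\m_MA$. For some $f\neq0$ in $A$, the scheme $\Spec (A\otimes M)[1/f]$ is open in $G$. Write $f=cf_1/f_2$, with $c\in M$ and $f_i\in A\setminus\mathfrak q$, and invert $f_1f_2$.

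The local ring in (1) is essentially \'etale over the Gauss valuation ring of $M'(x)$, so it is a valuation ring of $M'(G)$. A point of $\V(\O)$ with generic reduction over $M'$ induces a valuation ring dominating it, hence equal to it. Realizations of $p|M'$ are such points. This gives (1), and (2) follows by quantifier elimination.
\end{proof}

For $a,b\in\V(\O)$, let $\delta(a,b)=\min_{f\in A}v(f(a)-f(b))$. The minimum may be taken over a finite set of generators of $A$. By Lemma~\ref{L:chart}(1),
\begin{equation}\label{E:delta}
\delta(a,b)=\min_{f\in R_{M'}}v(f(a)-f(b))\qquad\text{if } a\models p|M'\text{ and }b\models p|M'.
\end{equation}
Since $x$ is \'etale and $\O$ is henselian, $x$ maps the residue class of $a$ isometrically onto $x(a)+\m^d$. Thus for $t>0$ it identifies $B(a,t)=\{b\mid\delta(a,b)\geq t\}$ with $x(a)+(t\O)^d$.

For $g\in N$, let $\ell(g)=\delta(ga,a)$, where $a\models p|Mg$. This is a definable function. By \eqref{E:delta}, $N_t=\{g\mid\ell(g)\geq t\}$; in particular $\ell$ is invariant under conjugation.

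\begin{lemma}\label{L:balls}
Let $a\models p|M$.
\begin{enumerate}
\item If $b\models p|M$, then $\ell(ba^{-1})=\delta(a,b)$.
\item For $t>0$, we have $N_ta=B(a,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c\models p|Mab$ and $M'=M(c)^{\alg}$. By symmetry, each of $a$ and $b$ realizes $p|M'$. Right translation by $c$ induces an automorphism of $R_{M'}$, so $\delta(a,b)=\delta(ac,bc)$ by \eqref{E:delta}. As $ac\models p|Mab$, the latter equals $\ell(ba^{-1})$.

(2) Points of $B(a,t)$ have the same reduction as $a$, so they realize $p|M$, and they lie in $N_ta$ by (1). Conversely, let $g\in N_t$, let $c\models p|Mag$ and $M'=M(c)^{\alg}$. Then $ac$ realizes both $p|Mg$ and $p|M'$. So $\delta(gac,ac)\geq t>0$, and hence $gac\models p|M'$. Translating by $c^{-1}$ gives $ga\models p|M$, and (1) yields $\delta(a,ga)=\ell(g)\geq t$.
\end{proof}

\begin{theorem}\label{T:path}
The family $(N_t)_{t\in[0,\infty]}$ is $F$-definable and strictly decreasing, and each $N_t$ is preserved by all algebraic automorphisms of $\overline N$ which preserve $N$. The group $N_t$ is connected stably dominated, and is Zariski dense in $N$ for $t<\infty$. The generic types $q_t$ of the $N_t$ form a continuous $F$-definable path $q:[0,\infty]\to N^\#$.
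\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{L:balls}, the definability of $\ell$ and the fact that the definition of $N_t$ involves no choice.

Fix $a\models p|M$ in $\U$. For $0<t<\infty$, the quotient of $B(a,t)$ by the relation $\delta>t$ is in definable bijection with $k^d$. There is a unique type $\eta_t$ on $B(a,t)$ above the generic type of $k^d$, namely the one corresponding to the generic type of $x(a)+(t\O)^d$. It is strongly stably dominated and Zariski generic. By Lemma~\ref{L:balls} and the conjugation invariance of $\ell$, left translation by $g\in N_t$ is an isometry of $B(a,t)$. It induces a definable permutation of $k^d$, which must fix the generic type. So $g\eta_t=\eta_t$. Hence $N_t$ is connected stably dominated, with $q_t=\eta_ta^{-1}$.

Setting $\eta_0=p$ and $\eta_\infty=a$, the last formula holds for all $t$. Thus $q$ is pro-definable, and it is defined over $F$ by invariance.

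It remains to see that $t\mapsto v(f(\eta_t))$ is continuous for each non-zero $f\in A_\O=A\otimes\O$. Continuity at $\infty$ is clear, as $v(f-f(a))\geq t$ on $B(a,t)$. On $[0,\infty)$, write $f=cf_1/f_2$, with $c\in K$ and $f_i\in A_\O\setminus\m A_\O$, to reduce to the case $f\notin\m A_\O$. The special fibre is integral, so the reduction of $f$ vanishes to some finite order $n$ at the reduction of $a$. If $I\subseteq A_\O$ is the ideal of $a$, then by \'etaleness
\[f\equiv\sum_{|\alpha|\leq n}c_\alpha(x-x(a))^\alpha\pmod{I^{n+1}},\]
where $c_\alpha\in\O$ and some $c_\alpha$ is a unit. For $t>0$, the sum has valuation at most $nt$ at $\eta_t$, whereas elements of $I^{n+1}$ have valuation at least $(n+1)t$. Therefore
\[v(f(\eta_t))=\min_{|\alpha|\leq n}\bigl(v(c_\alpha)+|\alpha|t\bigr).\]
This also holds for $t=0$, where both sides vanish, and the right-hand side is continuous.
\end{proof}

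\begin{corollary}\label{C:action}
Let an algebraic group containing $N$ act on a variety $V$, and let $X\subseteq V$ be definable and $N$-invariant. Then $(t,y)\mapsto q_t*y$ is a strong deformation retraction of $\wh X$ onto its set of $N$-fixed points. It commutes with every group element which normalizes $N$ and preserves $X$.
\end{corollary}

\begin{proof}
The path $q$ is injective, so its image is $\Gamma$-internal, and Fact~\ref{F:tensor} gives continuity. The type $q_0*y$ is fixed by $N$, and $q_t*y=y$ if $y$ is fixed by $N$. Finally, an element normalizing $N$ commutes with each $q_t$, by Theorem~\ref{T:path}.
\end{proof}

\section{Closed subgroups of stably dominated groups}\label{S:closed}

In rank one, an affinoid group permutes the finitely many points of its Shilov boundary. In higher rank, the supremum norm on polynomials need not determine such a finite set, as one sees from two disjoint balls whose radii lie in different Archimedean classes. We shall instead reach a finite invariant set by repeated localization.

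\subsection{A maximum principle}
Let $W\subseteq\mathbb A^m$ be an irreducible closed subvariety over $K$, of dimension $e$. Put $W^\circ=W\cap\O^m$, and let $E$ be the ring of those $g\in K[W]$ with $v(g)\geq0$ on $W^\circ$. The sets $W_g=\{w\in W^\circ\mid v(g(w))=0\}$, for $g\in E$, are called \emph{principal}. They are closed under finite intersections. A \emph{generization} of $w\in W^\circ(\U')$ is a point lying in all principal sets which contain $w$.

Let $Q(W)$ be the set of global types on $W^\circ$ for which some $e$ coordinates have algebraically independent residues over $k$. These types are algebraic over the generic type of $\O^e$, so they are stably dominated and finite in number.

\begin{lemma}\label{L:max}
Let $W_g$ be a non-empty principal set.
\begin{enumerate}
\item Some type in $Q(W)$ concentrates on $W_g$.
\item If $f\in K(W)$ is regular at each point of $W_g$, then $v(f)$ has a minimum on $W_g$. The set of points of $W_g(\U')$ where it is attained is a union of principal sets.
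\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0$ be the $\O$-algebra generated by the coordinates, and let $D$ be $D_0$ or $D_0[g]$. The \emph{centre} of $w\in W^\circ(\U')$ is the prime $\{h\in D\mid v(h(w))>0\}$. Suppose $\mathfrak z\subseteq\p$ are primes of $D$ with $\mathfrak z\cap\O=0$ and $\p\cap\O=\m$. Then each valuation ring dominating $(D/\mathfrak z)_\p$, with the same fraction field, comes from a point with ideal $\mathfrak z$ and centre $\p$. We deduce:
\begin{quote}
$(*)$ If $f\in K(W)$ is regular and satisfies $v(f)\geq0$ at all points with centre $\p$, then $f$ is integral over $D_\p$, and $hf\in E$ for some $h\in D\setminus\p$.
\end{quote}
Indeed, $f$ lies in every valuation ring of $K(W)$ dominating $D_\p$, which gives integrality. Moreover, $\p$ contains the ideal of no component of the locus where $f$ is not regular. So for a suitable $h\notin\p$, the function $hf$ is both regular on $W$ and integral over $D$.

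(1) The special fibre of $\Spec D_0[g]$ is equidimensional of dimension $e$ \cite[Tag~00QK]{Stacks}, and $g$ is not nilpotent on it. So there is $w\in W_g(\U')$ such that the residue of $(w,g(w))$ has transcendence degree $e$. By $(*)$ for $D_0$, the residue of $g(w)$ is algebraic over that of $w$. Hence $\tp(w/\U)\in Q(W)$.

(2) The minimum exists by Fact~\ref{F:HL}(1). If it is $\infty$ there is nothing more to prove, so assume it is $0$. Let $w\in W_g(\U')$ satisfy $v(f(w))=0$. Apply $(*)$ to its centre on $D_0[g]$. Then $w$ lies in $W_g\cap W_h\cap W_{hf}$, a principal set on which $v(f)=0$.
\end{proof}

\subsection{Finite orbits}
Let $V$ be an irreducible affine open subvariety of an algebraic group $G$, embedded as a closed subvariety of $\mathbb A^n$. Let $X\subseteq V\cap\O^n$ be definable, with $\wh X$ closed in $\wh V$. The condition $v(f)\leq v(g)$ says that $g=yf$ for some $y\in\O$. So by Fact~\ref{F:HL}(2) we may write
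\[X=\pi_1(W_1^\circ)\cup\dots\cup\pi_s(W_s^\circ),\]
for varieties $W_i$ as above and coordinate projections $\pi_i:W_i\to V$. Let $\cP\subseteq\wh X$ be the finite set of images of the types in the sets $Q(W_i)$.

Call $\Omega\subseteq X(\U')$ \emph{full} if its preimage in each $W_i^\circ(\U')$ is stable under generization. Unions and intersections of full sets are full, and a full set is a union of complete types over $\U$.

\begin{lemma}\label{L:full}
A non-empty full set $\Omega$ contains a type from $\cP$. If $f\in K(V)$ is regular at each point of $\Omega$, then $v(f)$ has a minimum on $\Omega$, this minimum lies in $\Gamma_\infty(\U)$, and the set where it is attained is full.
\end{lemma}

\begin{proof}
Let $w\in W_i^\circ(\U')$ lie above $\Omega$. Choose a principal set $Y\ni w$ so small that $f\circ\pi_i$ is regular on $Y$, and that all types of $Q(W_i)$ on $Y$ consist of generizations of $w$. This is possible by saturation, and because $Q(W_i)$ is finite. By Lemma~\ref{L:max}, the minimum of $v(f\circ\pi_i)$ on $Y$ is attained at such a type.

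Thus $\Omega$ contains a type from $\cP$, and the minimum of $v(f)$ on $\Omega$ is its least value at the finitely many such types. If this value is attained at $\pi_i(w)$, it is also the minimum on $Y$. By Lemma~\ref{L:max}(2) it is then attained at all generizations of $w$.
\end{proof}

\begin{proposition}\label{P:orbit}
If a subgroup $\Delta\leq G(\U)$ preserves a non-empty full set under left translation, then it has an orbit contained in $\cP$.
\end{proposition}

\begin{proof}
As $\cP$ is finite, a chain of non-empty full sets has non-empty intersection. So there is a minimal non-empty $\Delta$-invariant full set $\Omega$. Let $B$ be the ring of rational functions regular at each point of $\Omega$. For $f\in B$ with $\min_\Omega v(f)=0$, put $\Omega_f=\{y\in\Omega\mid v(f(y))=0\}$. These sets are full and are permuted by $\Delta$. If two of them meet, their intersection is again of this form.

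Consider the maximal families of sets $\Omega_f$ with the finite intersection property. The intersection of each family is full and contains a type from $\cP$. Any $\Omega_f$ either belongs to the family or misses its intersection. So these intersections are finitely many disjoint sets $\Omega_1,\dots,\Omega_r$, permuted by $\Delta$. By minimality they cover $\Omega$, and each $\Omega_f$ is a union of some of them.

We claim that for $g\in B$, the function $v(g)$ is constant on each $\Omega_j$. Let $\gamma_j=\min_{\Omega_j}v(g)$. If the claim fails, choose $i$ with $\gamma_i$ least such that $v(g)$ is not constant on $\Omega_i$, and scale $g$ so that $\gamma_i=0$. Whenever $\gamma_j<0$, we then have $v(g)=\gamma_j$ on all of $\Omega_j$. Choose a non-zero $c\in\m$ with $2v(c)\leq-\gamma_j$ for all such $j$, and put
\[f=\frac{g}{(1+cg)^2}\in B.\]
On $\Omega_j$, we have $v(f)=v(g)$ if $\gamma_j\geq0$, and $v(f)=-\gamma_j-2v(c)\geq0$ otherwise. So $\min_\Omega v(f)=0$, and $\Omega_f$ meets $\Omega_i$ without containing it. This contradiction proves the claim.

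By quantifier elimination each $\Omega_j$ is a single type, which must belong to $\cP$.
\end{proof}

\begin{theorem}\label{T:closed}
Let $N$ be a definable connected stably dominated subgroup of an algebraic group $G$. Let $H\leq N$ be definable, with $\wh H$ closed in $\wh G$. Then $H$ has a definable connected stably dominated normal subgroup of finite index.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{S:path}, with $H$ defined over $M$. Let $N_+=\{g\mid\ell(g)>0\}$. If $b\in\V(\O)$ has generic reduction over $M$, then $b\in N$ and its residue class is $N_+b$, by Lemma~\ref{L:balls}. By compactness, after shrinking $\V$ this holds for every $b\in\V(\O)$. Each element of $N$ is a product of two points of $\V(\O)$. So $\widetilde N=N/N_+$ is internal to $k$, and is a group of finite Morley rank. We denote images in $\widetilde N$ by a tilde.

Fix $a\models p|M$ in $\U$, and let $X=Ha\cap\V(\O)$. Embed the generic fibre $V$ of $\V$ in $\mathbb A^n$ by generators of $A$. Then $X\subseteq\O^n$, and $\wh X$ is closed in $\wh V$. Consider
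\[\Omega=\{ha\mid h\in H(\U'),\ \tilde h\text{ is generic in }\widetilde H\text{ over }\U\},\]
a non-empty set invariant under left translation by $H(\U)$.

For $ha\in\Omega$, the elements $\tilde h$ and $\tilde a$ are independent over $M$. The image of $p$ in $\widetilde N$ is translation invariant, so $\tilde h\tilde a$ has the same type as $\tilde a$ over $M$. Hence $ha\in N_+\V(\O)=\V(\O)$. It follows that $\Omega$ is the set of points of $X(\U')$ whose reduction has the largest possible transcendence degree over $k$. This degree does not drop under generization, so $\Omega$ is full.

By Proposition~\ref{P:orbit}, $H$ has a finite orbit in $\wh{Ha}$, and so in $\wh H$. The stabilizer of a point of this orbit is definable and of finite index. We conclude by the proof of Lemma~\ref{L:criteria}(2).
\end{proof}

\section{Groups admitting an equivariant retraction}\label{S:main}

\subsection{Definably compact groups}

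\begin{proposition}\label{P:compact}
Let $H$ be a definable subgroup of an algebraic group $G$, with $\wh H$ definably compact. Then $H$ is skeletal. If $G$ is linear, then $\Lambda_H$ is finite.
\end{proposition}

\begin{proof}
If $G\leq\GL_n$, then $H$ lies in a conjugate of $\GL_n(\O)$ by Lemma~\ref{L:lattice}, and Theorem~\ref{T:closed} applies.

If $G$ is an abelian variety, it is skeletal by Fact~\ref{F:semiab}. Theorem~\ref{T:closed} applies to $H\cap N_G$, and $H/(H\cap N_G)$ embeds in $\Lambda_G$. So $H$ is skeletal by Lemma~\ref{L:criteria}(1).

In general, we may assume $G$ connected, by Lemma~\ref{L:criteria}(1). By Chevalley's theorem there is a linear normal subgroup $L$ such that $G/L$ is an abelian variety. By Fact~\ref{F:HL}(1), both $H\cap L$ and the image of $H$ in $G/L$ have definably compact stable completions. We conclude by Lemma~\ref{L:extension}.
\end{proof}

\subsection{Unbounded groups}
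The next argument is an instance of the method of $\mu$-stabilizers \cite{PS,KSY,Ye}. We give it in full, since we need it for groups which may not be linear.

\begin{lemma}\label{L:PS}
An unbounded definable subgroup $H$ of an algebraic group $G$ contains an infinite algebraic subgroup.
\end{lemma}

\begin{proof}
We may assume $G=\overline H$, so that $H$ is open for the valuation topology. Work over a model $M$, and let $L=M(\tau)^{\alg}$, where $v(\tau)>\Gamma(M)$. Let $\O_1$ be the ring of elements of $L$ whose valuation is bounded below by an element of $\Gamma(M)$. It is a valuation ring containing $M$, with residue field $M$. Let $\st:G(\O_1)\to G(M)$ be the reduction homomorphism. Its kernel $\mu$ is contained in $H(L)$, because $H$ is open. As $G(\O_1)$ is bounded in $G(L)$, there is $a\in H(L)\setminus G(\O_1)$.

Let $C\subseteq G$ be the Zariski closure of $a$ over $M$, a curve. A point of $C(L)\setminus G(\O_1)$ determines one of the finitely many places of $M(C)/M$ with no centre on $C$. This partitions $C(L)\setminus G(\O_1)$ into sets $C_1,\dots,C_r$, with $a\in C_1$, say. In the valued field $(L,\O_1)$, each $C_i$ is $M$-definable, and all its points have the same type over $M$. They also have the same type for $v$, since $v$ is composed of the place $\O_1\to M$ and the valuation of $M$. In particular $C_1\subseteq H(L)$.

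Put $S_i=\st(C_ia^{-1}\cap G(\O_1))$. This set is definable in $(L,\O_1)$ and lives in the residue field, so it is constructible. An element $g\in G(M)$ lies in $S_i$ if and only if $ga\in\mu C_i$. As $C_1$ and $C_i$ are complete types over $M$, this is equivalent to $g\mu C_1=\mu C_i$. Hence $S_1$ is an algebraic subgroup, and each $S_i$ is empty or a coset of it.

The union of the $S_i$ is the reduction of the curve $Ca^{-1}$. It contains the identity, so it has dimension one. Thus $S_1$ is infinite. Finally, $S_1\subseteq\mu C_1a^{-1}\subseteq H(L)$, so $S_1\subseteq H(M)$, and this inclusion persists over $\U$.
\end{proof}

\begin{corollary}\label{C:torus}
Let $H$ be an $F$-definable $\Ga$-free subgroup of an algebraic group. There is a torus $T\leq H$, defined over $F$ and normal in $\overline H$, such that $H/T$ is bounded in $\overline H/T$.
\end{corollary}

\begin{proof}
Let $S$ be the largest connected algebraic group contained in $H$. It is defined over $F$ and normal in $\overline H$. Being $\Ga$-free, it is an extension of an abelian variety by a torus $T$. By Lemma~\ref{L:PS}, $H/S$ is bounded in $\overline H/S$, and the morphism $\overline H/T\to\overline H/S$ is proper.
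\end{proof}

\subsection{The classification}

\begin{theorem}\label{T:main}
Let $H$ be an $F$-definable subgroup of an algebraic group $G$ over $F$. Conditions (1)--(4) of Theorem~A are equivalent. When they hold, $\rho(t,y)=q_t*y$ is a retraction as in (1), with final image $\Sigma_H$, where $q$ is the canonical path of $N_H$.
\end{theorem}

\begin{proof}
We may assume that $G=\overline H$. We may also assume $\dim G>0$, as otherwise all four conditions hold trivially. The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) follows from Lemma~\ref{L:criteria}(2).

(3)$\Rightarrow$(1). Write $N=N_H$. Being open, $H$ carries a Zariski generic stably dominated type. This type concentrates on a coset of $N$, so $N$ is Zariski dense in $G^0$. Likewise, every $y\in\wh H$ concentrates on a coset of $N$, and $p_N*y$ is the generic type of that coset.

By Corollary~\ref{C:action}, $\rho$ is thus a strong deformation retraction onto $\Sigma_H$, commuting with left translations. It obviously commutes with right translations. By Fact~\ref{F:skeleton}, $\Sigma_H$ is a skeleton. We have $\rho_0(H)=\Sigma_H$, and $\rho_0\circ\rho_t=\rho_0$ since $p_N*q_t=p_N$. As $q_t\in N^\#$, the set $H^\#$ is preserved. For $t<\infty$, the type $q_t*y$ is Zariski generic in the component of $G$ containing $y$. This gives the two remaining conditions of Definition~\ref{D:retraction}.

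(4)$\Rightarrow$(3). Let $T$ be as in Corollary~\ref{C:torus}. The morphism $G\to G/T$ has sections locally for the Zariski topology, so $\wh{H/T}$ is closed in $\wh{G/T}$. It is therefore definably compact, and $H/T$ is skeletal by Proposition~\ref{P:compact}. So is $T$, and Lemma~\ref{L:extension} applies.

(3)$\Rightarrow$(4). The group $H$ preserves $\Sigma=\Sigma_H$, so it is $\Ga$-free by Lemma~\ref{L:necessary}. For closedness we may assume $G$ connected. Since $\wh H$ is the preimage of $\Sigma$ under the continuous map $y\mapsto p_N*y$, it suffices to show that $\Sigma$ is closed.

Suppose $y\notin\Sigma$ lies in the closure of $\Sigma$. Then $y$ is fixed by $N$. By Fact~\ref{F:tensor}, the map $\sigma\mapsto\sigma*\sigma^{-1}$ is continuous on $\Sigma\cup\{y\}$. It takes the value $p_N$ on $\Sigma$, so $y*y^{-1}=p_N$. Hence $y$ concentrates on a single coset $Ng$, and $y=p_Ng$. The orbit $Hy$ is thus in definable bijection with $\Lambda_H$, and it is contained in the frontier of $\Sigma$. By Fact~\ref{F:skeleton}, over a larger field, we may identify $\Sigma\cup Hy$ with a definable subspace of some $\Gamma^n$. Then the frontier of $\Sigma$ has dimension at least that of $\Sigma$, which contradicts o-minimality.
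\end{proof}

\section{Retractions of the ambient group}\label{S:ambient}

In this section $G$ is a connected algebraic group over $F$. We consider an $F$-definable subgroup $H$, and a torus $T\leq H$ over $F$, such that
\begin{equation}\label{E:pair}
T\text{ is normal in }\overline H\quad\text{and}\quad H/T\text{ is bounded in }\overline H/T.
\end{equation}
This condition passes to images in quotients of $G$. Let $A$ be the largest semi-abelian quotient of $G$. We give $\Lambda_A$ the topology of $\Sigma_A$, so that the natural map $\lambda:\wh G\to\Lambda_A$ is continuous.

\subsection{The building as a definable set}
Assume for now that the unipotent radical of $G$ is trivial. Then $G=SD$, where $S$ is a central semi-abelian variety and $D$ is the derived group, which is semisimple. Moreover $A=G/D$.

Let $\mathbb D$ be the Chevalley group scheme of the same type as $D$, with split maximal torus $\mathbb T$ of rank $r$. Let $\cB$ be the set of subgroups $\varphi(\mathbb D(\O))$, where $\varphi:\mathbb D_K\to D$ is an isomorphism. It is an $F$-definable set, on which $G$ acts transitively by conjugation. We write this action as $g\cdot P$. Let $T'$ be the image of $T$ in $D^{\mathrm{ad}}$. Let $\cB_T\subseteq\cB$ be the subset given by those $\varphi$ for which $T$ centralizes $\varphi(\mathbb T)$.

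\begin{fact}[{\cite[Sections~3.2, 4.4 and~7]{BT1}, \cite[Section~4.2]{BT2}}]\label{F:BT}
Over a maximally complete model $M_0$ with value group $\RR$, the following hold.
\begin{enumerate}
\item Each $P\in\cB$ is its own normalizer in $D$, and $\cB$ is the Bruhat--Tits building of $D$, a complete $\mathrm{CAT}(0)$ space.
\item For $P=\varphi(\mathbb D(\O))$, the Cartan decomposition gives a bijection $\kappa:P\backslash D/P\to\Gamma_{\geq0}^r$. It sends the class of a dominant element of $\varphi(\mathbb T)$ to the valuations of the simple roots. The distance from $P$ to $g\cdot P$ is $|\kappa(g)|$, for a rational Euclidean norm invariant under diagram automorphisms.
\item $\cB_T$ is the extended building of the centralizer $L$ of $T'$ in $D^{\mathrm{ad}}$. It is closed and convex, and is a metric product $\RR^s\times\cB'$, where $\cB'$ is the extended building of $L/T'$. The $T$-orbits are the sets $\RR^s\times\{b\}$, which are torsors under $T'/T'(\O)$.
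\end{enumerate}
\end{fact}

As $\acvf$ is complete once the characteristics are fixed, the first-order consequences of these statements hold in $\U$.

\begin{lemma}\label{L:flat}
There is an $F$-definable $P\in\cB_T$ such that $T\cdot P$ is $H$-invariant.
\end{lemma}

\begin{proof}
We first check that barycentres are definable. Work over $M_0$, with $D=\mathbb D$. The barycentre of $P_1,\dots,P_n\in\cB$ is the unique point minimizing the convex function $\sum_id(P,P_i)^2=|y(P)|^2$, where $y(P)\in\Gamma^{rn}$ lists the Cartan invariants of the pairs $(P,P_i)$. Let $Y=y(\cB)$.

If $P$ is not the barycentre, then $|y|$ strictly decreases along the geodesic from $P$ to it. So $P$ is the barycentre exactly when $y(P)$ is a local minimum of the norm on $Y$. This means that $\langle y(P),u\rangle\geq0$ for all $u$ in the tangent cone of $Y$ at $y(P)$. By quantifier elimination in $\Gamma$, only finitely many such cones occur as the points vary. Each is a finite union of rational polyhedral cones, and occurs on a definable set of parameters. So the barycentre is a $\emptyset$-definable function. It is symmetric and $\Aut(\mathbb D)$-equivariant, and hence gives an $F$-definable function $\cB^n\to\cB$ for our group~$D$.

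Let $\mathcal X$ be the union of the $H$-invariant $T$-orbits in $\cB_T$. We claim that $\mathcal X$ is non-empty and closed under barycentres. Identify $D$ with $\mathbb D$, and $T'$ with a subtorus of the standard torus. The claim is then first-order in the parameters of the image of $H$ in $D^{\mathrm{ad}}$, and of a bounded set containing this image modulo $T'$. So we may check it over $M_0$. There $H$ acts on $\cB'$ with bounded orbits, by \eqref{E:pair} and because $L$ has finite index in the normalizer of $T'$. By the Bruhat--Tits fixed point theorem, it has a fixed point. Barycentres commute with the projection $\cB_T\to\cB'$, and the claim follows.

The $F$-definable set $\mathcal X$ has a point over the model $F^{\alg}$. Take for $P$ the barycentre of its conjugates.
\end{proof}

\begin{proposition}\label{P:reductive}
If $G$ has trivial unipotent radical, then $\wh G$ admits an $H$-equivariant $F$-definable strong deformation retraction onto a skeleton $\Sigma$. If $T$ is central, then $\lambda:\Sigma\to\Lambda_A$ is a homeomorphism.
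\end{proposition}

\begin{proof}
\emph{The skeleton.} Let $P$ be as in Lemma~\ref{L:flat}, and let $\cA=T\cdot P\cong\Gamma^s$. The stabilizer of $P$ in $G$ is $SP$. The group $N=N_SP$ is an image of $N_S\times P$, so it is connected stably dominated. It is Zariski dense in $G$. Write $p=p_N$, and let $q$ be the canonical path of $N$.

The image of $N_S$ in $A$ has $\Gamma$-internal quotient, so it is $N_A$. Thus $\ker\lambda=N_SD$. As $P$ contains the centre of $D$, we get $SP\cap\ker\lambda=N$. Consider the $H$-invariant set
\[\Sigma=\{gp\mid g\cdot P\in\cA\}=TSp.\]
The map $gp\mapsto(\lambda(g),g\cdot P)$ is a bijection from $\Sigma$ to $\Lambda_A\times\cA$. So $\Sigma$ is a skeleton, by Fact~\ref{F:skeleton}. This bijection and its inverse are continuous at some point, by o-minimality. They are then continuous everywhere, as $TS$ acts transitively by homeomorphisms. If $T$ is central, $\cA$ is a point.

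\emph{A projection onto $\Sigma$.} Each $P'=\varphi(\mathbb D(\O))$ determines a lattice $\cL_{P'}$ in $\operatorname{Lie}D$, the image of $\operatorname{Lie}\mathbb D\otimes\O$. For a weight $\chi$ of $T'$ on $\operatorname{Lie}D$, let $e_\chi$ be the projector onto the weight space. For $P'\in\cB$ and $P''\in\cA$, let $c_\chi(P',P'')$ be the largest $\gamma$ with $e_\chi\cL_{P'}\subseteq\gamma\cL_{P''}$. For $u\in T$ we have
\[c_\chi(P',u\cdot P'')=c_\chi(P',P'')-v(\chi(u)).\]
The weights span $X^*(T')\otimes\mathbb Q$, so the form $\sum_\chi\chi\otimes\chi$ is non-degenerate. Hence for each $g\in G$ there is a unique $\alpha(g)\in\cA$ with
\[\sum_\chi\chi\otimes c_\chi(g\cdot P,\alpha(g))=0\quad\text{in }X^*(T')\otimes\Gamma.\]

The map $\alpha$ is $F$-definable. It is $H$-equivariant, because $H$ permutes the $e_\chi$. If $g\cdot P\in\cA$, then $\cL_{g\cdot P}$ is the sum of its weight components, so $\alpha(g)=g\cdot P$. Finally, $\alpha(g)$ is a $\mathbb Q$-linear function of the $c_\chi(g\cdot P,P)$, each of which is the valuation of a nowhere vanishing tuple of regular functions of $g$. So $\alpha$ is continuous on $\wh G$. Thus $(\lambda,\alpha)$ defines a continuous $H$-equivariant map $\sigma:\wh G\to\Sigma$, which is the identity on $\Sigma$.

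\emph{The homotopy.} For $y\in\wh G$ write $\sigma(y)=gp$, and put
\[\rho^1(t,y)=(gq_tg^{-1})*y*q_t.\]
As $N_t$ is normal in $N$, this is the image of $\sigma(y)\otimes q_t\otimes y\otimes q_t$ under $(a,b,c,d)\mapsto aba^{-1}cd$. So $\rho^1$ is well defined, and it is continuous by Fact~\ref{F:tensor}. It is $H$-equivariant, fixes $\Sigma$, and is the identity for $t=\infty$.

Choose $\varphi$ with $P=\varphi(\mathbb D(\O))$, and extend $\kappa$ to an $S$-invariant map on $G$. It is continuous on $\wh G$. Indeed, the valuation of the matrix of $g^{-1}$ in the Weyl module of a dominant weight $\chi$ of $D^{\mathrm{ad}}$ is $-\langle\chi,\kappa(g)\rangle$. For $\gamma\in\Gamma^r_{\geq0}$, let $\theta(\gamma)$ be the generic type of the corresponding coset of $\varphi(\mathbb T(\O))$ in $\varphi(\mathbb T)$. This is a monomial valuation, so $\theta$ is continuous. Put
\[\rho^2(t,y)=\sigma(y)*\theta\bigl(\min(t,\kappa(\sigma(y)^{-1}*y))\bigr)*p,\]
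the minimum being taken in each coordinate. Again $\rho^2$ is continuous and $H$-equivariant and fixes $\Sigma$, and $\rho^2(0,y)=\sigma(y)$.

If $\sigma(y)=gp$, then $g^{-1}y$ concentrates on $\ker\lambda=N_SD$. It therefore concentrates on the double coset of $N$ determined by $\gamma=\kappa(g^{-1}y)=\kappa(\sigma(y)^{-1}*y)$. So
\[\rho^1(0,y)=g\,(p*g^{-1}y*p)=gp*\theta(\gamma)*p=\rho^2(\infty,y),\]
and we may concatenate $\rho^1$ and $\rho^2$. Two choices of $\varphi$ differ by conjugation by an element of $P$ and by a pinned automorphism, and neither affects $\rho^2$. So the result is defined over $F$.
\end{proof}

\subsection{The unipotent radical}
Let $E$ be a quasi-projective $F$-variety on which $\overline H/T$ acts. A \emph{gauge} on $E$ is an $H$-invariant $F$-definable function $E\to\Gamma_{\geq0}$ which is continuous on $\wh E$ and has bounded sublevel sets.

\begin{lemma}\label{L:torsor}
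Let $\pi:E\to E'$ be a torsor under $U=\Ga^n$, where $E,E'$ are quasi-projective over $F$. Suppose that $\overline H/T$ acts on this torsor, commuting with $U$, and that $E'$ has a gauge. Then:
\begin{enumerate}
\item $E$ has a gauge;
\item the map $\wh E\to\wh{E'}$ has a continuous section $\beta$ preserving strongly stably dominated types, and $\wh E$ admits a strong deformation retraction onto the image of $\beta$, both being $F$-definable and $H$-equivariant.
\end{enumerate}
Assertion (2) also holds for the pull-back of $\pi$ along any $\overline H$-equivariant $F$-morphism.
\end{lemma}

\begin{proof}
Let $\nu$ be a gauge on $E'$. Choose finitely many sections $f_j$ of an ample line bundle whose non-vanishing loci $V_j$ are affine and cover $E'$. Choose sections $s_j:V_j\to E$ of $\pi$, all over $F$. The sets
\[Y_j=\{b\in V_j\mid v((f_i/f_j)(b))\geq0\text{ for all }i\}\]
cover $E'$, and $\wh{Y_j}$ is closed in $\wh{E'}$. Put $Z=H\cdot\bigcup_js_j(Y_j)$.

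For each $\gamma$, the set $s_j(Y_j\cap\{\nu\leq\gamma\})$ is bounded, by Fact~\ref{F:HL}(1). By \eqref{E:pair}, so is the part of $Z$ above $\{\nu\leq\gamma\}$. So the differences $z-z'\in U$ of points of this part lying in a common fibre form a bounded set. The infimum of their valuations is a definable non-increasing function of $\gamma$, and hence is bounded below by an affine function. We obtain $m\in\mathbb N$ and $c\in\Gamma(F)$ such that, with $r=-m\nu-c$,
\[v(z-z')\geq r(b)\qquad\text{for all }b\in E'\text{ and }z,z'\in Z\cap\pi^{-1}(b).\]

For $t\in\Gamma_\infty$, let $u_t$ be the generic type of $(t\O)^n\leq U$. Define
\begin{align*}
\beta(b)&=u_{r(b)}*s_j(b)&&\text{for }b\in\wh{Y_j},\\
\tau(y)&=\min\bigl(r(\pi y),\,v(y-s_j(\pi y))\bigr)&&\text{for }y\in\pi^{-1}(Y_j).
\end{align*}
By the choice of $r$, the point given by $s_j$ may be replaced in these formulas by any point of $Z$ in the same fibre. So $\beta$ and $\tau$ are well defined, $\beta$ is equivariant, and $\tau$ is invariant. Both are continuous on each member of a finite closed cover, hence continuous. Clearly $\beta$ preserves strongly stably dominated types. The function $\max(\nu\circ\pi,-\tau)$ is a gauge on $E$, which proves (1).

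For $y\in\wh E$ we have $u_{\tau(y)}*y=u_{\tau(y)}*\beta(\pi y)$. So we may concatenate the two homotopies
\[(t,y)\mapsto u_{\tau(y)+t}*y\qquad\text{and}\qquad(t,y)\mapsto u_{\max(\tau(y),\,r(\pi y)-t)}*\beta(\pi y).\]
They are equivariant, and continuous by Fact~\ref{F:tensor}. Together they lead from $y$ to $\beta(\pi y)$. They fix the image of $\beta$, on which $\tau=r\circ\pi$. This proves (2). On a pull-back, the same formulas apply with the pull-backs of $Y_j$, $s_j$ and $r$.
\end{proof}

\begin{theorem}\label{T:ambient}
Let $G$ be a connected algebraic group over $F$ and $H$ an $F$-definable subgroup. Then $\wh G$ admits an $H$-equivariant $F$-definable strong deformation retraction onto a skeleton $\Sigma$ if and only if $H$ is $\Ga$-free. If in addition $H$ is Zariski dense or bounded, one may arrange that $\lambda:\Sigma\to\Lambda_A$ is a homeomorphism.
\end{theorem}

\begin{proof}
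Necessity follows from Lemma~\ref{L:necessary}. Conversely, Corollary~\ref{C:torus} gives a torus $T$ satisfying \eqref{E:pair}. It is central if $H$ is Zariski dense, and trivial if $H$ is bounded. Replacing $H$ and $T$ by their products with the maximal central torus $T_0$ of $G$, we may assume that $T_0\leq T$.

As $F$ is perfect, there are normal $F$-subgroups $1=U_0\leq\dots\leq U_m$ of $G$ such that $U_m$ is the unipotent radical and each $U_{i+1}/U_i$ is $F$-isomorphic to a power of $\Ga$. Put $G_i=G/U_i$ and $E_i=T\backslash G_i$. Then $E_i\to E_{i+1}$ is a torsor under $U_{i+1}/U_i$, acting on the right, and $\overline H/T$ acts on it on the left. Its pull-back to $G_{i+1}$ is $G_i\to G_{i+1}$.

We check that $E_m$ has a gauge. Let $G_{\ant}$ be the smallest normal subgroup of $G$ with linear quotient. It is connected and central (see \cite{Bri}), so its maximal torus lies in $T$. Therefore $E_m\to T\backslash G_m/G_{\ant}$ is a torsor under an abelian variety, and in particular is proper. Its target is affine, being the quotient of a linear group by a torus. Embed this target equivariantly, over $F$, as a closed subvariety of a representation of $\overline H/T$. By Lemma~\ref{L:lattice}, $H$ preserves an $F$-definable lattice in this representation. If $v_\cL$ denotes the valuation of the coordinates in a basis of the lattice, then $\max(0,-v_\cL)$ induces a gauge on $E_m$.

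By Lemma~\ref{L:torsor} and descending induction, each $E_i$ has a gauge, and each $\wh{G_i}$ with $i<m$ retracts equivariantly onto a homeomorphic copy of $\wh{G_{i+1}}$. We concatenate these retractions and finish with Proposition~\ref{P:reductive}, applied to $G_m$.
\end{proof}

\section{Application to the topology of $G^{\an}$}\label{S:Berk}

Let $F$ be complete, with $0\neq\Gamma_F\leq\RR$, and put $\bF=(F,\RR)$. Let $F^{\max}$ be a maximally complete algebraically closed extension of $F$, with value group $\RR$ and residue field $k_F^{\alg}$.

\begin{fact}[{\cite[Section~14.1]{HL}, see also \cite[Fact~5.2]{HHS}}]\label{F:descent}
For a variety $V$ over $F$, restriction of types to $\bF$ is a continuous closed surjection $\wh V(F^{\max})\to V^{\an}$. Every $\bF$-definable strong deformation retraction of $\wh V$ descends along this map to a strong deformation retraction of $V^{\an}$.
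\end{fact}

By a \emph{skeleton} of $V^{\an}$ we mean the image of $\Sigma(F^{\max})$, for a skeleton $\Sigma$ of $\wh V$ defined over $\bF$.

\begin{theorem}\label{T:Berk}
Let $G$ be a connected algebraic group over $F$, with maximal central torus $T_0$. Consider the following conditions.
\begin{enumerate}
\item $G(F)$ is contained in an $F$-definable $\Ga$-free subgroup of $G$.
\item $G^{\an}$ admits a $G(F)$-equivariant strong deformation retraction onto a skeleton.
\item Some non-empty skeleton of $G^{\an}$ is $G(F)$-invariant.
\item The image of $G(F)$ in $G/T_0$ is bounded.
\end{enumerate}
Then (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4). If $F$ is discretely valued or algebraically closed, all four are equivalent. If $F$ is algebraically closed, they hold exactly when $G$ is semi-abelian.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{T:ambient} and Fact~\ref{F:descent}, and (2)$\Rightarrow$(3) is clear.

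(3)$\Rightarrow$(4). Suppose the invariant skeleton comes from $\Sigma\subseteq\wh G$. Let $g\in G(F)$ and $\sigma\in\Sigma(F^{\max})$. Some $\sigma'\in\Sigma(F^{\max})$ has the same restriction to $\bF$ as $g\sigma$. Both types are defined over $\acl(\bF)$, and, being stably dominated, they are determined by their restrictions to that set. So they are conjugate over $\bF$, and $g\sigma\in\Sigma$. As $F^{\max}$ is a model, $G(F)$ preserves $\Sigma$.

By Lemma~\ref{L:necessary}, $G(F)$ lies in a definable $\Ga$-free group. This group is Zariski dense, as $G(F)$ is. The torus given by Corollary~\ref{C:torus}, over a larger field, is then central, and (4) follows.

Now assume (4). If $F$ is algebraically closed, then $G/T_0$ is bounded in itself. It is therefore an abelian variety, so $G$ is semi-abelian. Conversely, a semi-abelian variety satisfies (1).

Suppose that $F$ is discretely valued. The group $G_{\ant}$ is then semi-abelian. In positive characteristic this is always so \cite[Proposition~2.2]{Bri}. In characteristic $0$, its unipotent radical is a vector group over $F$ which embeds in $G/T_0$, and so is trivial by (4). Composing $G/T_0\to G/T_0G_{\ant}$ with a faithful representation, we get a proper homomorphism $G/T_0\to\GL_n$. It is defined over a finite purely inseparable extension $F'\subseteq\dcl(F)$.

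The image of $G(F)$ is a bounded subgroup of $\GL_n(F')$. As $F'$ is discretely valued, this image preserves an $\O_{F'}$-lattice $\cL$. The stabilizer of $\cL\otimes\O$ in $G$ is $F$-definable, contains $G(F)$, and is bounded modulo $T_0$. It is therefore $\Ga$-free, which proves (1).
\end{proof}

\end{document}
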